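\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[centering,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Bzero}{\mathbf{0}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{From joins of atoms to the topology of crystal posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hersh and Lenart which determines the homotopy type and the M\"obius function of every lower interval in a highest weight crystal for a symmetrizable Kac-Moody algebra. The main difficulty in that theorem is to show that the fiber of the key map at the longest element of a parabolic subgroup has a minimum. This is restated as the existence of a join of atoms, a question which is unaffected by enlarging the highest weight to a multiple of $\rho$. For such a weight, the definition of a Lakshmibai-Seshadri path leaves only one candidate for the join, namely a path with two segments.
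\end{abstract}

\maketitle

\section{Introduction}

Kashiwara \cite{Kas} attached a colored directed graph $B(\lambda)$, called a crystal, to each irreducible integrable highest weight representation of a symmetrizable Kac-Moody algebra. This graph is the Hasse diagram of a poset whose minimum $\hat0$ is the highest weight vertex. The key map $\kappa$ (cf.\ \cite{LS,Li1}) is a poset map from $B(\lambda)$ to the left weak order on the Weyl group $W$.

Open intervals in the weak order are contractible or homotopy equivalent to spheres, and the spheres come from the longest elements $w_\circ(J)$ of the finite parabolic subgroups $W_J$; see \cite[Section~3.2]{BB}. Hersh and Lenart \cite[Theorem~6.6]{HL} lifted this to crystals. They proved that $(\hat0,x)$ is homotopy equivalent to $S^{|J|-2}$ if $x$ is the minimum of the fiber $\kappa^{-1}(w_\circ(J))$, and is contractible for all other $x>\hat0$. They also showed that general intervals can have arbitrarily large M\"obius function and that crystals need not be lattices; these phenomena were studied further in \cite{Ly,DW}. The purpose of this paper is to give a simpler proof of the theorem on lower intervals, in its full generality. It appears below as Theorem~\ref{main}, and is followed by its consequences for upper intervals and M\"obius functions.

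Most of the work in \cite{HL} goes into the existence of the minimum of the fiber \cite[Theorem~5.1]{HL}. The problem is first reduced to finite type. For this, the Kac-Moody version of the alcove model is used to identify a Demazure crystal with a crystal for a Levi subalgebra, and a recursive algorithm for the key shows that this identification preserves keys. The minimum is then found by analyzing the crystal operators in the alcove model, with a specially chosen alcove path and a lemma on reflection orders. Finally, adapted strings are used to compare it with the rest of the crystal. We are not aware of another proof in the literature.

Our proof needs none of these steps. We first observe that the elements with key at least $w_\circ(J)$ are the common upper bounds of the atoms with colors in $J$. This description mentions neither the key nor $\lambda$. Since $B(\lambda)$ is an order ideal of $B(N\rho)$ for large $N$, we may therefore look for minimal upper bounds in $B(N\rho)$, realized by Lakshmibai-Seshadri paths. The advantage of $N\rho$ is that a path with key $w_\circ(J)$ starts with the same slope $-N$ in all the coordinates $j\in J$. By the definition of these paths, it cannot turn before time $1/N$, when all these coordinates equal $-1$. Minimality forbids any coordinate to go below $-1$. So the path must turn at that time, and only the direction $\rho$ is available. This determines the path, and also gives the weight of the minimum.

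Several ingredients are not new. The key properties in Lemma~\ref{key} are due to Littelmann, and the embedding in Lemma~\ref{embed} underlies Kashiwara's description of $B(\infty)$ as a limit; see \cite{LuS} for a model of $B(\infty)$ built from the multiples of $\rho$. We include the proofs of both lemmas. The argument in \cite{HL} already uses two facts that we need: no operator $e_i$ applies twice to a minimal element of a fiber, and the Bruhat covers below a longest element come from simple roots. The final passage to a Boolean algebra is the one in \cite{HL}, which in turn follows \cite{BB}. What is new is the change of highest weight and the resulting computation of the minimum.

Section~\ref{background} reviews the background material. Section~\ref{fibers} treats the fibers of the key map, and Section~\ref{topology} derives the topological results.

\section{Basic setup and background}\label{background}

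\subsection{Weyl groups and the weak order}

Let $\g$ be a symmetrizable Kac-Moody algebra, with simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, and simple reflections $s_i$ indexed by a finite set $I$. Let $\rho$ be an integral weight with $\inner{\rho}{\alpha_i^\vee}=1$ for all $i$. Given a dominant integral weight $\lambda$, put
\[K:=\{i\in I\,:\,\inner{\lambda}{\alpha_i^\vee}=0\}\,,\qquad K^c:=I\setminus K\,.\]
We write $\floor{w}$ for the shortest element of $wW_K$, and $W^K$ for the set of all such elements.

On $W$, the symbol $\le$ always denotes the \emph{left weak order}, whose covers are $w\lessdot s_iw$ for $\ell(s_iw)>\ell(w)$. Thus $w\in W^K$ if and only if $s_k\not\le w$ for all $k\in K$. The strong Bruhat order is written $\prec$. We use the following standard facts; see \cite{BB}, in particular Lemma~3.2.3 there for (W1).
\begin{enumerate}
\item[(W1)] The set $\{s_j:j\in J\}$ has an upper bound if and only if $W_J$ is finite. In that case its join is $w_\circ(J)$, and $s_i\le w_\circ(J)$ only for $i\in J$.
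\item[(W2)] For $w\in W^K$, we have $s_iw<w$ if and only if $\inner{w\lambda}{\alpha_i^\vee}<0$, and then $s_iw\in W^K$.
\item[(W3)] If $W_J$ is finite, then $W_J=\{u:u\preceq w_\circ(J)\}$, and $\ell(w_\circ(J)u)=\ell(w_\circ(J))-\ell(u)$ for $u\in W_J$. Moreover, $\inner{w_\circ(J)\rho}{\alpha_j^\vee}=-1$ for $j\in J$.
\end{enumerate}

\subsection{Crystals as posets}

We refer to \cite{HK} for the crystal $B(\lambda)$, its weight function $\wt$, and its operators $e_i,f_i:B(\lambda)\to B(\lambda)\cup\{\Bzero\}$. For $x,y\in B(\lambda)$, we have $y=f_i(x)$ if and only if $x=e_i(y)$, and then $\wt(y)=\wt(x)-\alpha_i$. These pairs $x\lessdot y$ are the covers of the \emph{crystal poset}. It has a minimum $\hat0$ of weight $\lambda$, its intervals are finite, and its atoms are
\[a_j:=f_j(\hat0)\,,\qquad j\in K^c\,.\]
In finite type it also has a maximum $\hat1$, which is the only element of weight $w_\circ\lambda$, where $w_\circ:=w_\circ(I)$.

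\begin{lemma}\label{embed}
For any dominant integral weight $\nu$, there is a poset isomorphism $\iota$ from $B(\lambda)$ onto an order ideal of $B(\lambda+\nu)$ which preserves the colors of covers and adds $\nu$ to weights.
\end{lemma}

\begin{proof}
The component of $\hat0\otimes\hat0$ in $B(\lambda)\otimes B(\nu)$ is $B(\lambda+\nu)$, and the tensor product rule \cite[Section~4.4]{HK} gives $e_i(x\otimes\hat0)=e_i(x)\otimes\hat0$, where $\Bzero\otimes\hat0:=\Bzero$. So the injection $\iota(x):=x\otimes\hat0$ commutes with all $e_i$. Hence it takes values in this component, and the elements below $\iota(x)$ are exactly the images of the elements below $x$.
\end{proof}

\subsection{The path model for crystals}

\begin{definition}[\cite{Li1}]\label{defls}
A \emph{Lakshmibai-Seshadri (LS) path} of shape $\lambda$ is a pair of sequences
\[x=(\tau_1\succ\cdots\succ\tau_r\,;\;0=t_0<t_1<\cdots<t_r=1)\,,\qquad \tau_k\in W^K,\quad t_k\in\mathbb{Q}\,,\]
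subject to the following condition. For $1\le k<r$, one can pass from $\tau_k$ to $\tau_{k+1}$ within $W^K$ by steps $\sigma\to\sigma s_\beta$, where $\beta$ is a positive real root with
\begin{equation}\label{step}
\ell(\sigma s_\beta)=\ell(\sigma)-1\qquad\text{and}\qquad t_k\inner{\lambda}{\beta^\vee}\in\ZZ\,.
\end{equation}
\end{definition}

We view $x$ as the piecewise linear path $x(t)$ which starts at $0$ and has velocity $\tau_k\lambda$ on $(t_{k-1},t_k)$. Its weight is $x(1)$. Put
\[h_i(t):=\inner{x(t)}{\alpha_i^\vee}\,,\qquad d_i(x):=-\min_{0\le t\le1}h_i(t)\,.\]
Littelmann showed that $d_i(x)$ is a nonnegative integer. If $d_i(x)=0$, set $e_i(x):=\Bzero$. Otherwise, let $q$ be the first time at which $h_i=-d_i(x)$, and let $p$ be the last time before $q$ at which $h_i=1-d_i(x)$. Then $e_i(x)$ is the path obtained by applying $s_i$ to the velocity on $(p,q)$, and leaving the velocity unchanged elsewhere.

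\begin{theorem}[\cite{Li1,Li2,Jo,Kas2}]
The LS paths of shape $\lambda$, with these weights and operators $e_i$, form a crystal isomorphic to $B(\lambda)$.
\end{theorem}

From now on we identify these two crystals.

\subsection{The key map}

The \emph{key} and the \emph{left key} of an LS path are its initial and final directions, $\kappa(x):=\tau_1$ and $\overline{\kappa}(x):=\tau_r$. Every $w\in W^K$ is the key of the straight path $(w;0,1)$, and $\hat0=(1;0,1)$ is the only path with key $1$. The next lemma is well known, cf.\ \cite[Lemma~5.3]{Li1}.

\begin{lemma}\label{key}
Let $x\in B(\lambda)$ and $w=\kappa(x)$.
\begin{enumerate}
\item[{\rm (a)}] If $s_iw<w$, then $e_i(x)\ne\Bzero$.
\item[{\rm (b)}] If $e_i(x)\ne\Bzero$ and $\kappa(e_i(x))\ne w$, then $d_i(x)=1$ and $\kappa(e_i(x))=s_iw<w$.
\end{enumerate}
In particular, $\kappa$ is a poset map to the left weak order.
\end{lemma}

\begin{proof}
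By (W2), we have $s_iw<w$ exactly when the initial slope of $h_i$ is negative. This gives (a). In (b) the initial velocity changes, so $p=0$. Hence $d_i(x)=1$, and $h_i<0$ on $(0,q]$ by the choice of $p$. So the initial slope is negative, and the new key is $s_iw<w$.
\end{proof}

\subsection{Poset topology}

The \emph{order complex} $\Delta(P)$ of a finite poset $P$ is the simplicial complex of its chains. For $u<v$, we write $\Delta(u,v)$ for the order complex of the open interval $(u,v)$. Its reduced Euler characteristic is the M\"obius function $\mu(u,v)$ \cite[Proposition~3.8.6]{St}. We regard the empty complex as $S^{-1}$.

\begin{lemma}[{\cite[Corollary~10.12]{Bj}}]\label{retract}
If $c:P\to P$ is a poset map with $c(y)\le y$ for all $y$, then $\Delta(P)$ is homotopy equivalent to $\Delta(c(P))$.
\end{lemma}

\section{The fibers of the key map and joins of atoms}\label{fibers}

\begin{theorem}\label{join}
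Let $W_J$ be finite. The fiber $\kappa^{-1}(w_\circ(J))$ in $B(\lambda)$ is nonempty if and only if $J\subseteq K^c$. In that case it has a minimum $m_J$. This element is the join of the atoms $a_j$ with $j\in J$, and
\[\wt(m_J)=\lambda-\rho+w_\circ(J)\rho\,.\]
\end{theorem}

The proof uses two lemmas about the sets
\[U(w):=\{x\in B(\lambda)\,:\,\kappa(x)\ge w\}\,,\qquad w\in W^K\,.\]
Each of these sets is nonempty and, by Lemma~\ref{key}, closed upward. Since lower intervals are finite, $U(w)$ consists of the elements lying weakly above one of its minimal elements.

\begin{lemma}\label{minimal}
If $x$ is minimal in $U(w)$, then $\kappa(x)=w$, and $d_i(x)\le1$ for all $i$.
\end{lemma}

\begin{proof}
If $\kappa(x)>w$, choose $i$ with $w\le s_i\kappa(x)<\kappa(x)$. By Lemma~\ref{key}, $e_i(x)$ is nonzero and has key $\kappa(x)$ or $s_i\kappa(x)$. If $d_i(x)\ge2$ for some $i$, then $e_i(x)$ is nonzero and has key $\kappa(x)$, by Lemma~\ref{key}~(b). In both cases $e_i(x)\in U(w)$, contrary to minimality.
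\end{proof}

\begin{lemma}\label{atoms}
For $j\in K^c$ and $x\in B(\lambda)$, we have $a_j\le x$ if and only if $s_j\le\kappa(x)$.
\end{lemma}

\begin{proof}
Let $z$ be minimal in $U(s_j)$. Then $\kappa(z)=s_j$ by Lemma~\ref{minimal}, so $e_j(z)\ne\Bzero$. By minimality the key of $e_j(z)$ is not $s_j$, so it is $1$ by Lemma~\ref{key}~(b). Thus $e_j(z)=\hat0$, and $z=a_j$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{join}}]
The image of $\kappa$ is $W^K$, which contains $w_\circ(J)$ exactly when $J\subseteq K^c$, by (W1). Assume that this holds. As $m_\emptyset=\hat0$, we may also assume $J\ne\emptyset$.

By Lemma~\ref{atoms} and (W1), the set of upper bounds of $\{a_j:j\in J\}$ is $U(w_\circ(J))$. This set contains the fiber, and its minimal elements lie in the fiber by Lemma~\ref{minimal}. So it suffices to show that a minimal upper bound $x$ of these atoms is unique and has the stated weight.

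Choose an integer $N\ge2$ such that $N\rho-\lambda$ is dominant, and let $\iota:B(\lambda)\to B(N\rho)$ be as in Lemma~\ref{embed}. Since the image of $\iota$ is an order ideal,
\[\iota(x)=(\tau_1,\ldots,\tau_r\,;\,t_0,\ldots,t_r)\]
is a minimal upper bound of the atoms of $B(N\rho)$ with colors in $J$. The previous paragraph applies to $B(N\rho)$ as well, so Lemma~\ref{minimal} shows that this path satisfies
\begin{equation}\label{floor}
\tau_1=w_\circ(J)\,,\qquad h_j(t)\ge-1\quad\text{for all $j\in J$ and $t\in[0,1]$}\,.
\end{equation}

We first find $t_1$. By (W3), we have $h_j(t)=-Nt$ on $[0,t_1]$ for every $j\in J$. Hence $0<Nt_1\le1$; in particular, $t_1<1$ and $r\ge2$. Consider the first step $w_\circ(J)\to w_\circ(J)s_\beta$ on the way from $\tau_1$ to $\tau_2$ in Definition~\ref{defls}. By (W3), $s_\beta$ lies in $W_J$ and has length $1$. So $\beta$ is a simple root, and \eqref{step} reads $Nt_1\in\ZZ$. Therefore $t_1=1/N$.

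Now $h_j(t_1)=-1$ for every $j\in J$, so \eqref{floor} forces the next slope $N\inner{\tau_2\rho}{\alpha_j^\vee}$ to be nonnegative. By (W2), this means that $s_j\tau_2>\tau_2$ for all $j\in J$. But $\tau_2\prec w_\circ(J)$ lies in $W_J$, so $\tau_2=1$ and $r=2$. We have shown that
\[\iota(x)=\bigl(w_\circ(J),\,1\;;\;0,\,1/N,\,1\bigr)\,.\]
This determines $x$, since $\iota$ is injective. The path ends at $w_\circ(J)\rho+(N-1)\rho$, and subtracting $N\rho-\lambda$ gives the weight of $x$.
\end{proof}

\begin{remarks}
(1) It is also shown in \cite[Theorem~5.1]{HL} that the fiber has a maximum. We do not need this, but it is quickly recovered. Let $C$ be the set of elements obtained from $\hat0$ by operators $f_j$ with $j\in J$. By Lemma~\ref{key}~(b), we have $\kappa(C)\subseteq W_J$. Conversely, if $\kappa(x)\in W_J$, then all velocities of $x$ lie in $W_J\lambda$. So $\lambda-\wt(x)$ is in the span of the $\alpha_j$ with $j\in J$, which forces $x\in C$. Now $C$ is the crystal of a finite-dimensional irreducible representation of the Levi subalgebra for $J$, so it has a maximum. This element lies above the whole fiber and has key in $W_J$, so its key is $w_\circ(J)$.

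(2) The paths with $d_i(x)\le1$ for all $i$, which appear in Lemma~\ref{minimal}, are the $\rho$-dominant paths of \cite{Li1}. They index the components of $B(\rho)\otimes B(\lambda)$. The same elements occur in Zhou's recent study \cite{Zh} of extremal subsets of finite type crystals.
\end{remarks}

\section{Homotopy type and M\"obius function of lower and upper intervals}\label{topology}

Whenever we write $m_J$, it is understood that $J\subseteq K^c$ and that $W_J$ is finite.

\begin{theorem}[{\cite[Theorem~6.6]{HL}}]\label{main}
Let $B(\lambda)$ be a highest weight crystal for a symmetrizable Kac-Moody algebra, and let $x>\hat0$. If $x$ is the minimum $m_J$ of the fiber $\kappa^{-1}(w_\circ(J))$ for some $J$, then $\Delta(\hat0,x)\simeq S^{|J|-2}$. Otherwise, $\Delta(\hat0,x)$ is contractible.
\end{theorem}

\begin{proof}
For $y\in B(\lambda)$, let $J(y):=\{j\in K^c:a_j\le y\}$. By Lemma~\ref{atoms} and (W1), the group $W_{J(y)}$ is finite, and $J(m_L)=L$ for every $L$. By Theorem~\ref{join}, the element $c(y):=m_{J(y)}$ is the join of the atoms below $y$. Thus $c$ is a poset map which fixes each $m_L$ and satisfies $\hat0<c(y)\le y$ for $y>\hat0$. Moreover, $m_L\le m_{L'}$ if and only if $L\subseteq L'$.

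Put $J:=J(x)$, and note that $x=m_L$ is possible only for $L=J$. The map $c$ sends $(\hat0,x)$ onto its subposet
\[Q:=\{m_L\,:\,\emptyset\ne L\subseteq J\}\setminus\{x\}\,,\]
so $\Delta(\hat0,x)\simeq\Delta(Q)$ by Lemma~\ref{retract}. If $x\ne m_J$, then $m_J$ is the maximum of $Q$, and $\Delta(Q)$ is a cone. If $x=m_J$, then $Q$ is isomorphic to the poset of nonempty proper subsets of $J$. Its order complex subdivides the boundary of a simplex with $|J|$ vertices, and so is a sphere $S^{|J|-2}$.
\end{proof}

We conclude by deducing \cite[Corollaries~6.7, 6.8, and~6.11]{HL}. In finite type, the Lusztig involution $S$ is an order-reversing involution of $B(\lambda)$ satisfying
\begin{equation}\label{dual}
\kappa(S(x))=\floor{w_\circ\overline{\kappa}(x)}\,;
\end{equation}
see \cite[Corollary~6.2]{Le}. On LS paths, it reverses the order of the segments and applies $w_\circ$ to their velocities.

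\begin{corollary}\label{upper}
In finite type, the fiber of the left key map at $\floor{w_\circ w_\circ(J)}$ has maximum $S(m_J)$, for each $J\subseteq K^c$. For $x<\hat1$, we have $\Delta(x,\hat1)\simeq S^{|J|-2}$ if $x=S(m_J)$ for some $J$, and $\Delta(x,\hat1)$ is contractible otherwise.
\end{corollary}

\begin{proof}
By \eqref{dual}, $S$ exchanges this fiber with $\kappa^{-1}(w_\circ(J))$. It also exchanges $(x,\hat1)$ with $(\hat0,S(x))$. Now apply Theorems~\ref{join} and~\ref{main}.
\end{proof}

Taking reduced Euler characteristics gives the M\"obius function.

\begin{corollary}
In any $B(\lambda)$, we have $\mu(\hat0,m_J)=(-1)^{|J|}$, and $\mu(\hat0,x)=0$ for all other $x$. In finite type, we have $\mu(S(m_J),\hat1)=(-1)^{|J|}$, and $\mu(x,\hat1)=0$ for all other $x$.
\end{corollary}

Finally, the weight of $m_J$ explains the special role of $B(\rho)$.

\begin{corollary}
Let $\g$ be a finite-dimensional simple Lie algebra of rank $n\ge2$, and let $\lambda\ne0$. Then $\Delta(\hat0,\hat1)\simeq S^{n-2}$ if $\lambda=\rho$, and $\Delta(\hat0,\hat1)$ is contractible otherwise.
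\end{corollary}

\begin{proof}
Comparing weights, we have $\hat1=m_J$ if and only if
\[\lambda-w_\circ\lambda=\rho-w_\circ(J)\rho\,.\]
This holds for $\lambda=\rho$ and $J=I$. Conversely, suppose that it holds for some $J\subseteq K^c$. The left side is a nonzero dominant weight, so it involves every simple root, because $\g$ is simple. The right side involves only the $\alpha_j$ with $j\in J$. Hence $J=I$ and $K=\emptyset$. Then $\lambda-\rho$ is dominant and fixed by $w_\circ$, so it is $0$. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
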